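\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\def\Ga{\Gamma}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\PGL}{\mathrm{PGL}}

\title[Bases for edge-transitive graphs of valency four]
{Finite edge-transitive graphs of valency four: bases of size two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a vertex-transitive and edge-transitive group of automorphisms of a finite connected graph of valency $4$ has a base of size two, unless the graph is a Praeger--Xu graph or one of finitely many further graphs. This confirms a prediction of Barbieri, Sabatini and Spiga, who treated valency $3$. No further graphs occur when the group preserves an orientation of the edges. The proof does not use the classification of the finite simple groups, and it extends to valency $2p$, for every prime $p$, under a condition on the local action. It also gives the conceptual explanation of the cubic case that those authors asked for.
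\end{abstract}

\maketitle

\section{Introduction}

We study how many vertices are needed to identify an automorphism of a connected graph of valency four, for groups that are transitive on vertices and on edges. We show that two vertices are enough, apart from one well known infinite family and finitely many other graphs. The method comes from the work of Al-bar, Al-kenani, Muthana, Praeger and Spiga~\cite{AAMPS} on oriented graphs of valency four. All graphs and groups in this paper are finite.

\subsection*{Bases.}
Let $\Ga$ be a connected graph with vertex set $X$, and let $G\leq\Aut(\Ga)$ be vertex-transitive. A \emph{base} for $G$ is a subset of $X$ whose pointwise stabiliser is trivial. We write $\Ga(v)$ for the set of neighbours of a vertex $v$. The \emph{local group} is the permutation group $G_v^{\Ga(v)}$ induced on $\Ga(v)$ by the stabiliser $G_v$.

In valency $3$ and in valency $4$ the order of $G_v$ is unbounded, so one might expect many different base sizes. However, Barbieri, Sabatini and Spiga~\cite[Theorem 1.1]{BSS} recently proved that the automorphism group of a connected vertex-transitive cubic graph has a base of size at most two, unless the graph has at most $90$ vertices or is a split Praeger--Xu graph. Their proof depends on the classification of the finite simple groups. They leave two problems open in \cite[Section 1.2]{BSS}. The first is to prove the corresponding statement for vertex- and edge-transitive graphs of valency $4$, with the Praeger--Xu graphs as the exceptional family. The second is to find a conceptual reason for the cubic result. We solve both.

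\subsection*{Praeger--Xu graphs.}
Let $p$ be a prime, $r\geq3$ and $1\leq t\leq r-1$. The \emph{Praeger--Xu graph} $C(p,r,t)$ has vertex set $\mathbb Z_r\times\mathbb Z_p^t$, and its edges join
\[
(i;a_1,\dots,a_t)\quad\mbox{to}\quad(i+1;a_2,\dots,a_t,a),\qquad a\in\mathbb Z_p.
\]
It is connected and arc-transitive of valency $2p$, see \cite{PX}. The group $\mathbb Z_p^r$ acts on it faithfully: the element $(c_j)_{j\in\mathbb Z_r}$ adds $(c_{i+1},\dots,c_{i+t})$ to the last $t$ entries of $(i;a_1,\dots,a_t)$. Fixing a vertex forces only $t$ of the $c_j$ to vanish, so every base for the automorphism group has at least $r/t$ elements. These graphs must therefore be excluded from our main result.

\begin{theorem}\label{thm:four}
There is a constant $n_0$ with the following property. Let $\Ga$ be a connected graph of valency $4$ with vertex set $X$, and let $G\leq\Aut(\Ga)$ be vertex-transitive and edge-transitive. Then one of the following holds.
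\begin{enumerate}
\item[(a)] $G$ has a base of size two;
\item[(b)] $\Ga$ is a Praeger--Xu graph $C(2,r,t)$; or
\item[(c)] $G$ is arc-transitive and $|X|\leq n_0$.
\end{enumerate}
\end{theorem}

Table~\ref{tbl:four} shows what the proof gives for each local group. The first three lines follow from a result for all primes. In its statement $Z_p\wr Z_2$ has its imprimitive action of degree $2p$. Recall that a vertex- and edge-transitive group which is not arc-transitive preserves an orientation of the edges. An \emph{$s$-arc} of the oriented graph is a directed walk of length $s$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{lll}
\hline
Local group & A base of size two & Exceptions\\ \hline
intransitive & the ends of an $s$-arc, where $|G_v|=2^s$ & none\\
regular & two adjacent vertices & none\\
$D_8$ & at distance at most $\log_2|G_v|$, if $|G_v|\geq2^{28}$ & finitely many\\
$\Alt(4)$, $\Sym(4)$ & found by counting fixed points & finitely many\\ \hline
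\end{tabular}
\caption{Theorem~\ref{thm:four} when $\Ga$ is not a Praeger--Xu graph}
\label{tbl:four}
\end{center}
\end{table}

\begin{theorem}\label{thm:2p}
Let $p$ be a prime and let $\Ga$ be a connected graph of valency $2p$, with vertex set $X$, which is not a Praeger--Xu graph. Let $G\leq\Aut(\Ga)$ be vertex-transitive and edge-transitive, with local group contained in $Z_p\wr Z_2$.
\begin{enumerate}
\item[(a)] If $G$ is not arc-transitive, then $|G_v|=p^s$ for some $s\geq1$, and the two ends of any $s$-arc form a base.
\item[(b)] If $G$ is arc-transitive, then $|G_v|=2p^s$ for some $s\geq1$. If also $s\geq6p^2+3$, then some two vertices at distance at most $s+1$ form a base.
\item[(c)] If $G$ has no base of size two, then $|X|$ is bounded by a function of $p$.
\end{enumerate}
\end{theorem}

The argument for part (a) applies also in valency $p+1$.

\begin{corollary}\label{cor:split}
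Let $p$ be a prime, let $\Ga$ be a connected graph of valency $p+1$, and let $G\leq\Aut(\Ga)$ be vertex-transitive with local group generated by a $p$-cycle. Then either $G$ has a base of size two, or the vertex stabilisers generate an elementary abelian normal $p$-subgroup of $G$.
\end{corollary}

\begin{remark}\label{rem:main}
(i) The Praeger--Xu graphs are arc-transitive. So, by Theorem~\ref{thm:2p}(a), the automorphism group of \emph{every} connected half-arc-transitive graph of valency $4$ has a base of size two.

(ii) For $p=2$, Corollary~\ref{cor:split} covers all groups on cubic graphs that are vertex-transitive but neither arc-transitive nor regular on vertices. This is the case for which the simple group classification is used in \cite{BSS}. The second alternative is the situation of the split Praeger--Xu graphs, through the merging construction of \cite{census} and Theorem~\ref{thm:px} below. The reason for the dichotomy is Theorem~\ref{thm:ends}: in an associated digraph, an $s$-arc is determined by its ends unless the vertex stabilisers generate an abelian group.

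(iii) Case (c) of Theorem~\ref{thm:four} cannot be omitted. Besides $K_5$, an example is the line graph of the Heawood graph with $G=\PGL(2,7)$. Here $|G_v|=16$, and the orbits of $G_v$ have lengths $1,4,8,8$.

(iv) For odd $p$ some condition on the local group is needed in Theorem~\ref{thm:2p}. The group $Z_r\times\Sym(p+1)$ is vertex- and edge-transitive on the direct product $C_r\times K_{p+1}$, and it has no base of size two. If $p$ does not divide $r$, this is not a Praeger--Xu graph.

(v) Our constant $n_0$ is explicit but enormous, and we do not list the graphs in case (c), as was done for valency $3$ in \cite{BSS}.
\end{remark}

\begin{problem}
Determine the graphs in Theorem~\ref{thm:four}(c) for which neither (a) nor (b) holds.
\end{problem}

\section{Brief comments on earlier work}\label{sec:lit}

\subsection{Oriented graphs and normal quotients}\label{sub:source}
In \cite{AAMPS} the oriented graphs of valency $4$ are reduced, by normal quotients, to basic graphs. For these the group is quasiprimitive or biquasiprimitive, or there is a cycle among the normal quotients. In the quasiprimitive case the socle is shown to have at most two simple direct factors.

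The decisive step, \cite[Lemma 6.2]{AAMPS}, has three ingredients. The group is regular on $s$-arcs. A vertex stabiliser is generated by $s$ consecutive conjugates of one involution under an element which moves along a directed walk. Finally, these conjugates are examined in a $2$-group modulo its maximal subgroups. The first two ingredients go back to Tutte~\cite{Tutte} and Sims~\cite{Sims}. We use all three, applying the last to the group generated by \emph{all} of the conjugates (Lemma~\ref{lem:frattini}). The obstruction to a base of size two then appears as an abelian normal subgroup whose normal quotient is a cycle. Such subgroups are recognised by the following theorem.

\begin{theorem}[{\cite[Theorem 1]{PX}, \cite[Theorem 2.9]{P89}}]\label{thm:px}
Let $\Ga$ be a connected graph of valency $2p$, with $p$ prime, and let $G\leq\Aut(\Ga)$ be vertex-transitive and edge-transitive. If $G$ has an abelian normal $p$-subgroup which is not semiregular on vertices, then $\Ga\cong C(p,r,t)$ for some $r\geq3$ and $1\leq t\leq r-1$.
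\end{theorem}

\subsection{Vertex stabilisers and fixed points}
The structure of $G_v$ in Theorem~\ref{thm:2p} is known from work of Glauberman~\cite{Gla}, Djokovi\'c~\cite{Dj}, Maru\v{s}i\v{c} and Nedela~\cite{MN}, and Poto\v{c}nik and Verret~\cite{PV}. The little that we need is in Lemma~\ref{lem:comm}. If $\Ga$ is connected of valency $4$ and the local group is $\Alt(4)$ or $\Sym(4)$, then $|G_v|\leq2^43^6$ by a theorem of Gardiner~\cite{Gar}.

Poto\v{c}nik, Spiga and Verret~\cite{PSV} proved that, for local group $D_8$, the inequality $|X|\geq2|G_v|\log_2(|G_v|/2)$ holds apart from the Praeger--Xu graphs and finitely many others. Spiga and Verret~\cite{SV} extended this to the local groups $Z_p\times Z_p$ and $Z_p\wr Z_2$. With exceptions of the same kind, a nontrivial automorphism of a connected vertex- and edge-transitive graph of valency $4$ fixes at most a third of the vertices~\cite{PS}. These results use the simple group classification. They do not provide a regular orbit of $G_v$, which is what a base of size two requires. Our treatment of stabilisers of bounded order (Lemma~\ref{lem:bounded}) follows the approach to fixed points of Lehner, Poto\v{c}nik and Spiga~\cite{LPS}.

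\subsection{The ends of an arc}
The ends of an $s$-arc are used as a base for arc-transitive cubic graphs in \cite[Section 3]{BSS}. For infinite highly arc-transitive digraphs of prime out-valency, it is known that two directed paths with the same ends impose severe restrictions on the digraph; see Amato~\cite{Amato} and M\"oller, Poto\v{c}nik and Seifter~\cite{MPS}. Theorem~\ref{thm:ends} is a finite counterpart. What matters for us is that it holds for arcs of the full length $s$.

\section{Digraphs of prime out-valency}\label{sec:digraph}

Let $D$ be a digraph, in which we allow pairs of opposite arcs. A \emph{$j$-arc} is a sequence $(\alpha_0,\dots,\alpha_j)$ of vertices with $\alpha_i\rightarrow\alpha_{i+1}$ for $0\leq i<j$. Its \emph{ends} are $\alpha_0$ and $\alpha_j$, and it is a \emph{closed walk of length $j$} if these are equal. We write $D^j(\alpha)$ for the set of last vertices of the $j$-arcs starting at $\alpha$, and $D(\alpha)=D^1(\alpha)$. The connected components of a finite vertex-transitive digraph are strongly connected \cite[Proposition 3.1]{Sims}.

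We assume the following throughout this section.

\begin{hypothesis}\label{hyp}
The group $G$ acts vertex-transitively on a digraph $D$ of prime out-valency $p$, and $G_\alpha$ induces a cyclic group of order $p$ on $D(\alpha)$. Only the identity of $G$ fixes a connected component pointwise. We fix a component, and let $K$ be the subgroup generated by the stabilisers of its vertices.
\end{hypothesis}

Thus $G$ is transitive on arcs, and $D$ has in-valency $p$.

\subsection{Regularity on $s$-arcs}
The first lemma and the notation after it are those of \cite[Lemma 6.2]{AAMPS}, with $p$ in place of $2$.

\begin{lemma}\label{lem:regular}
There is an integer $s\geq1$ such that $G$ is regular on the $s$-arcs of $D$. For $0\leq j\leq s$, the group $G$ is transitive on $j$-arcs, and the stabiliser of a $j$-arc has order $p^{s-j}$.
\end{lemma}

\begin{proof}
There are $p^j$ arcs of length $j$ starting at each vertex, so there is a largest $s$ such that $G$ is transitive on $s$-arcs. Let $U$ be the stabiliser of an $s$-arc $(\alpha_0,\dots,\alpha_s)$. By the choice of $s$, the group $U$ is intransitive on $D(\alpha_s)$, so it fixes $D(\alpha_s)$ pointwise. For $\beta\in D(\alpha_s)$, it follows that $U$ lies in the stabiliser of the $s$-arc $(\alpha_1,\dots,\alpha_s,\beta)$. The two groups have the same order, so they are equal. Repeating this argument, we find that $U$ fixes every vertex that can be reached from $\alpha_s$. Hence $U=1$. The second assertion follows by counting.
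\end{proof}

Choose a vertex $\alpha_0$ in our component and $g\in G$ with $\alpha_0\rightarrow\alpha_0^g$. For $i\in\mathbb Z$ put $\alpha_i=\alpha_0^{g^i}$. The stabiliser of the $(s-1)$-arc $(\alpha_{-s},\dots,\alpha_{-1})$ has order $p$. Let $x_0$ be a generator, and put $x_i=x_0^{g^i}$. By regularity,
\begin{equation}\label{eq:fix}
x_i\ \mbox{fixes}\ \alpha_{i-s},\dots,\alpha_{i-1},\ \mbox{and moves both}\ \alpha_i\ \mbox{and}\ \alpha_{i-s-1}.
\end{equation}
So $\langle x_i\rangle$ is transitive on the out-neighbours of $\alpha_{i-1}$, and on the in-neighbours of $\alpha_{i-s}$.

For $0\leq j-i<s$ let $P_{i,j}=\langle x_i,\dots,x_j\rangle$. By \eqref{eq:fix}, Lemma~\ref{lem:regular} and induction on $j-i$, this group is the stabiliser of $(\alpha_{j-s},\dots,\alpha_{i-1})$ and has order $p^{j-i+1}$. Each of its elements can be written uniquely as
\begin{equation}\label{eq:nf}
x_i^{\lambda_i}\cdots x_j^{\lambda_j},\qquad 0\leq\lambda_i,\dots,\lambda_j<p.
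\end{equation}
In particular $G_{\alpha_i}=P_{i+1,i+s}$.

The group $\langle G_{\alpha_0},g\rangle$ is transitive on our component, because its orbit containing $\alpha_0$ is closed under taking out-neighbours. This group normalises $\langle x_i\mid i\in\mathbb Z\rangle$, which contains $G_{\alpha_0}$. Therefore
\[
K=\langle x_i\mid i\in\mathbb Z\rangle=\langle G_{\alpha_i}\mid i\in\mathbb Z\rangle.
\]

The next lemma is known (see \cite{Sims,Gla,PV}), and we include the short proof.

\begin{lemma}\label{lem:comm}
There is an integer $e$ with $2s/3\leq e\leq s$ such that $[x_i,x_j]=1$ whenever $|i-j|<e$. Moreover the exponent of $G_{\alpha_0}$ divides $p^2$.
\end{lemma}

\begin{proof}
Let $e\leq s$ be maximal such that $P_{1,e}$ is abelian. Then $[x_i,x_j]=1$ for $|i-j|<e$. Suppose that $e<s$. Then $e\geq2$ and $w:=[x_1,x_{e+1}]\ne1$.

For $2\leq j-i<s$, the group $P_{i+1,j-1}$ is the intersection of two subgroups of index $p$ in the $p$-group $P_{i,j}$, so it contains the derived subgroup of $P_{i,j}$. Thus $w=x_a^{\lambda_a}\cdots x_b^{\lambda_b}$ as in \eqref{eq:nf}, with $2\leq a\leq b\leq e$ and $\lambda_a,\lambda_b\ne0$.

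Assume that $a+e\leq s$, and let $z=x_{a+e}$. Then $z$ commutes with $x_{e+1}$. Also $[\langle x_1\rangle,\langle z\rangle]\leq P_{2,a+e-1}$, and this group is centralised by $x_{e+1}$. By the three subgroups lemma, $z$ commutes with $w$. Since $z$ commutes with $x_{a+1},\dots,x_b$, it commutes with $x_a$. This is impossible, as the pair $(x_a,z)$ is conjugate to $(x_1,x_{e+1})$. Hence $a\geq s-e+1$.

Assume now that $2e+2-b\leq s$, and let $z=x_{b-e}$. Then $z$ commutes with $x_1$, and $[\langle z\rangle,\langle x_{e+1}\rangle]\leq P_{b-e+1,e}$ is centralised by $x_1$. Again $z$ commutes with $w$, and hence with $x_b$, which is impossible. So $b\leq2e+1-s$. As $a\leq b$, we obtain $3e\geq2s$.

By \eqref{eq:nf}, $G_{\alpha_0}=P_{1,e}P_{s-e+1,s}$ is a product of two elementary abelian $p$-groups. Howlett~\cite{How} proved that the exponent of a finite product $AB$ of abelian subgroups $A$ and $B$ divides the product of their exponents. This gives the last assertion.
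\end{proof}

\subsection{Arcs with the same ends}

\begin{lemma}\label{lem:frattini}
If $K$ is a $p$-group of order at most $p^{2s}$, then $K$ is elementary abelian.
\end{lemma}

\begin{proof}
Let $\Phi(K)$ be the Frattini subgroup, and let $V=K/\Phi(K)$ have dimension $k$. If the image of $x_{j+1}$ in $V$ lies in the span of the images of $x_1,\dots,x_j$, then this span is $g$-invariant, and so equals $V$. It follows that any $k$ consecutive terms of the sequence $(x_i)$ give a basis of $V$, and hence generate $K$.

If $k\leq s$ then $K=P_{1,k}$ fixes $\alpha_0$, whereas $x_0$ moves $\alpha_0$. So $k>s$, and $x_1,\dots,x_s$ are independent modulo $\Phi(K)$. Since $|G_{\alpha_0}|=p^s$, the group $G_{\alpha_0}$ embeds in $V$ and is abelian. Thus $x_0$ commutes with the $2s-1$ consecutive elements $x_{1-s},\dots,x_{s-1}$.

Suppose that $\Phi(K)\ne1$. Then $k\leq2s-1$, so these elements generate $K$. Hence $x_0$ is central in $K$, and so is every $x_i$. Now $K$ is abelian and generated by elements of order $p$, which contradicts $\Phi(K)\ne1$.
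\end{proof}

\begin{proposition}\label{prop:collapse}
Suppose that $1\leq t\leq s$, and that $D^{t+1}(\alpha)=D^t(\beta)$ for every arc $(\alpha,\beta)$. Then $K$ is elementary abelian.
\end{proposition}

\begin{proof}
Taking out-neighbours repeatedly, we get $D^{j+1}(\alpha)=D^j(\beta)$ for all $j\geq t$ and all arcs $(\alpha,\beta)$. So the set $B=D^t(\alpha_{-t})$ is equal to $D^j(\alpha_{-j})$ for every $j\geq t$, and it is therefore invariant under $G_{\alpha_{-j}}$ for every $j\geq t$. Since $g$ has finite order, these groups include all the $G_{\alpha_i}$. Hence $B$ is $K$-invariant.

As $t\leq s$, the subgroup $G_{\alpha_{-t}}$ of $K$, which has order $p^s$, is transitive on $B$. So $B$ is a $K$-orbit and $|B|$ divides $p^s$. Since $\alpha_0\in B$ and $G_{\alpha_0}\leq K$, the order $|K|=p^s|B|$ divides $p^{2s}$. Now apply Lemma~\ref{lem:frattini}.
\end{proof}

\begin{theorem}\label{thm:ends}
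Suppose that $K$ is not abelian.
\begin{enumerate}
\item[(a)] An $s$-arc is determined by its first and last vertices. In particular $G_\alpha\cap G_\delta=1$ whenever $\delta\in D^s(\alpha)$.
\item[(b)] There are vertices $\alpha$ and $\delta\in D^{s+1}(\alpha)$ with $G_\alpha\cap G_\delta=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Suppose not. Let $j\leq s$ be minimal such that two distinct $j$-arcs have the same first vertex $\alpha$ and the same last vertex $\delta$. Then $j\geq2$, and by minimality the two arcs have different second vertices. Some $y\in G$ maps one of them to the other. This element fixes $\alpha$ and $\delta$, and acts nontrivially on $D(\alpha)$. So $\langle y\rangle$ is transitive on $D(\alpha)$, and $\delta\in D^{j-1}(\beta)$ for every $\beta\in D(\alpha)$. Since $G_\alpha$ is transitive on $D^j(\alpha)$, the same holds for each vertex of $D^j(\alpha)$ in place of $\delta$. Thus $D^j(\alpha)=D^{j-1}(\beta)$ for all $\beta\in D(\alpha)$. This contradicts Proposition~\ref{prop:collapse}. The second statement follows because $G$ is regular on $s$-arcs.

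(b) Suppose not, and let $(\alpha,\beta,\dots,\delta)$ be any $(s+1)$-arc. Choose $1\ne y\in G_\alpha\cap G_\delta$. By part (a), $y$ does not fix $\beta$. So $\langle y\rangle$ is transitive on $D(\alpha)$, and $\delta\in D^s(\gamma)$ for every $\gamma\in D(\alpha)$. Hence $D^{s+1}(\alpha)=D^s(\gamma)$ for every arc $(\alpha,\gamma)$, and again this contradicts Proposition~\ref{prop:collapse}.
\end{proof}

\subsection{Short closed walks}
In the arc-transitive case, the absence of a base of size two will give closed walks of lengths $2s$ and $2s+2$. We show that these can occur together only for small $s$.

\begin{proposition}\label{prop:walks}
Suppose that $K$ is not abelian and that $D$ has a closed walk of length $2s$.
\begin{enumerate}
\item[(a)] Some nontrivial element of $G$ fixes both ends of an $(s+1)$-arc.
\item[(b)] If $D$ also has a closed walk of length $2s+2$, then $s\leq6p^2+2$.
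\end{enumerate}
\end{proposition}

\begin{proof}
Let $(\alpha_0,\dots,\alpha_{2s})$ be a closed walk in our component, and extend it with period $2s$. Let $g$ map $(\alpha_0,\dots,\alpha_s)$ to $(\alpha_1,\dots,\alpha_{s+1})$. By Theorem~\ref{thm:ends}(a), $g$ maps the only $s$-arc from $\alpha_s$ to $\alpha_0$ onto the only $s$-arc from $\alpha_{s+1}$ to $\alpha_1$. Therefore $\alpha_i^g=\alpha_{i+1}$ for all $i$, and we may use our earlier notation with this choice of $\alpha_0$ and $g$.

(a) By \eqref{eq:fix}, $x_1$ fixes $\alpha_0$ and $\alpha_{1-s}=\alpha_{s+1}$.

(b) Since $G$ is transitive on $s$-arcs, there is a closed walk of length $2s+2$ which begins $(\alpha_0,\dots,\alpha_s,\delta)$. As $\delta$ is an out-neighbour of $\alpha_s$, we have $\delta=\alpha_{s+1}^x$ for some $x\in\langle x_{s+1}\rangle$. The rest of the walk is an $(s+1)$-arc from $\delta$ to $\alpha_0$. Choose $h\in G$ mapping the $s$-arc formed by its last $s$ steps to $(\alpha_s,\dots,\alpha_{2s})$. Then $h\in G_{\alpha_0}$, and $\delta^h$ is an in-neighbour of $\alpha_s$. So $\delta^h=\alpha_{s-1}^y$ for some $y\in\langle x_{2s}\rangle$. Thus $g^2xhy^{-1}$ fixes $\alpha_{s-1}$, that is,
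\begin{equation}\label{eq:rel}
g^2xh=ky\qquad\mbox{for some}\ k\in G_{\alpha_{s-1}}=\langle x_s,\dots,x_{2s-1}\rangle.
\end{equation}

Let $e$ be as in Lemma~\ref{lem:comm}, and let $I$ be the set of integers $m$ such that $2s-e+1\leq m\leq s+e-2$. For $m\in I$, the element $x_m$ commutes with $x_s,\dots,x_{2s}$, and $x_{m+2}$ commutes with $x_{s+1}$. Conjugating $x_m$ by the two sides of \eqref{eq:rel}, we obtain
\begin{equation}\label{eq:shift}
x_{m+2}^h=x_m\qquad\mbox{for all}\ m\in I.
\end{equation}

Suppose that $s\geq6p^2+3$. Then $|I|=2e-s-2\geq s/3-2\geq2p^2-1$. So, if $m$ is the least element of $I$, then $I$ contains $m,m+2,\dots,m+2(p^2-1)$. By \eqref{eq:shift}, $h^{p^2}$ conjugates $x_{m+2p^2}$ to $x_m$. But $h^{p^2}=1$ by Lemma~\ref{lem:comm}, so $x_{m+2p^2}=x_m$. Since $2p^2<s$, this contradicts the uniqueness in \eqref{eq:nf}.
\end{proof}

\section{Flags of arc-transitive graphs}\label{sec:flags}

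In this section $\Ga$ and $G$ are as in Theorem~\ref{thm:2p}, and $G$ is arc-transitive. We attach a digraph to $\Ga$ by a variant of the splitting construction of \cite{census}.

Fix a vertex $v$. The two blocks of $Z_p\wr Z_2$ give a $G_v$-invariant partition of $\Ga(v)$ into two parts of size $p$. Translating by $G$, we obtain such a partition at every vertex. A \emph{flag at $v$} is a pair $\alpha=(v,Y)$, where $Y$ is one of the two parts of $\Ga(v)$. We write $\alpha^*$ for the other flag at $v$. Let $D$ be the digraph whose vertices are the flags, with
\[
(v,Y)\rightarrow(w,Z)\quad\mbox{if and only if}\quad w\in Y\ \mbox{and}\ v\notin Z.
\]
The map $\alpha\mapsto\alpha^*$ commutes with $G$, and
\begin{equation}\label{eq:rev}
\alpha\rightarrow\beta\quad\mbox{if and only if}\quad\beta^*\rightarrow\alpha^*.
\end{equation}
The group $G$ is transitive on flags, and $G_\alpha=G_{\alpha^*}$ has index $2$ in $G_v$.

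\begin{lemma}\label{lem:flags}
Each component of $D$ contains a flag at every vertex of $\Ga$. Hypothesis~$\ref{hyp}$ holds, and $K$ is not abelian.
\end{lemma}

\begin{proof}
Let $\alpha=(v,Y)$ and $w\in\Ga(v)$. If $w\in Y$ then a flag at $w$ is an out-neighbour of $\alpha$. Otherwise a flag at $w$ is an in-neighbour of $\alpha$. The first assertion follows since $\Ga$ is connected. It implies that only the identity fixes a component pointwise. The action of $G_\alpha$ on $D(\alpha)$ is equivalent to its action on $Y$, where it induces $Z_p$. So Hypothesis~\ref{hyp} holds.

Since $G_\alpha=G_{\alpha^*}$, the group $K$ is generated by the stabilisers of all flags, and hence is normal in $G$. It is generated by $p$-elements and is not semiregular on $X$. As $\Ga$ is not a Praeger--Xu graph, Theorem~\ref{thm:px} shows that $K$ is not abelian.
\end{proof}

Let $s$ be as in Lemma~\ref{lem:regular}, so that $|G_v|=2p^s$. Theorem~\ref{thm:ends} provides pairs of flags with trivial stabiliser. The underlying vertices may still be fixed by an element which interchanges the two flags at one or both of them. We show that such elements produce closed walks.

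\begin{lemma}\label{lem:return}
Suppose that $G_u\cap G_w\ne1$ for all vertices $u,w$ of $\Ga$ at distance at most $s+1$. Then $D$ has closed walks of lengths $2s$ and $2s+2$.
\end{lemma}

\begin{proof}
For $j\in\{s,s+1\}$ let
\[
R_j=\{(\alpha,\delta)\mid\delta\in D^j(\alpha)\ \mbox{and}\ G_\alpha\cap G_\delta=1\}.
\]
This set is $G$-invariant, and it is nonempty by Theorem~\ref{thm:ends}. By \eqref{eq:rev}, it is invariant under $(\alpha,\delta)\mapsto(\delta^*,\alpha^*)$. We claim that, if $p$ is odd or $R_j$ is a single $G$-orbit, then $D$ has a closed walk of length $2j$.

Let $(\alpha,\delta)\in R_j$, where $\alpha$ is a flag at $u$ and $\delta$ is a flag at $w$. Choose $1\ne y\in G_u\cap G_w$. Then $y$ moves at least one of $\alpha$ and $\delta$. If it moves both, then $(\alpha^*,\delta^*)=(\alpha,\delta)^y\in R_j$. Hence $(\delta,\alpha)\in R_j$, and we have the required closed walk.

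Suppose that $y$ moves exactly one of them. Replacing $(\alpha,\delta)$ by $(\delta^*,\alpha^*)$ if necessary, we may assume that $y$ fixes $\alpha$ and interchanges $\delta$ and $\delta^*$. Then $y$ is an element of even order in the $p$-group $G_\alpha$. So $p=2$, and by assumption $R_j$ is a single $G$-orbit. It contains both $(\alpha,\delta)$ and $(\alpha,\delta^*)$, so it contains $(\beta,\gamma^*)$ whenever it contains $(\beta,\gamma)$. Applying this to $(\delta^*,\alpha^*)$ gives $(\delta^*,\alpha)\in R_j$. Together with $(\alpha,\delta^*)\in R_j$, this proves the claim.

Since $G$ is transitive on $s$-arcs, $R_s$ is a single orbit. Thus $D$ has a closed walk of length $2s$. It remains to check that $R_{s+1}$ is a single orbit when $p=2$. In this case $G$ has exactly two orbits on $(s+1)$-arcs. By Proposition~\ref{prop:walks}(a), the ends of the arcs in one of these orbits do not form pairs in $R_{s+1}$. So $R_{s+1}$ consists of the pairs of ends of the arcs in the other orbit.
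\end{proof}

\section{Proofs of Theorems~\ref{thm:four} and~\ref{thm:2p}}

One more lemma is needed, to deal with stabilisers of bounded order.

\begin{lemma}\label{lem:bounded}
Let $\Ga$ be a connected graph, and let $G\leq\Aut(\Ga)$ be vertex-transitive with $|G_v|\leq c$. Suppose that $G_u\cap G_v\ne1$ for every vertex $u$. Then $G$ has a normal subgroup $N$ of order at most $c^{c^2}$ such that $N_v$ acts nontrivially on $\Ga(v)$.
\end{lemma}

\begin{proof}
Let $X$ be the vertex set. Every vertex is fixed by a nontrivial element of $G_v$. So some $x\in G_v\setminus\{1\}$ fixes $f\geq|X|/c$ vertices. Counting pairs consisting of a conjugate of $x$ and a vertex fixed by it, we get $|x^G|\,f=|X|\,|x^G\cap G_v|$. Hence $|x^G|\leq c^2$.

By Dietzmann's lemma \cite[14.5.7 and its proof]{Rob}, a finite normal subset $\{y_1,\dots,y_m\}$ of elements of finite order generates a subgroup of order at most $\prod_i|\langle y_i\rangle|$. Thus $N=\langle x^G\rangle$ has order at most $c^{c^2}$. If $N_v$ fixed $\Ga(v)$ pointwise, then the same would hold at every vertex, and connectivity would give $N_v=1$. However $x\in N_v$.
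\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:2p}$]
(a) Let $D$ be $\Ga$ with a $G$-invariant orientation. It is connected of out-valency $p$, and $G_v$ is transitive on $D(v)$. If $p$ is odd, then the local group has an orbit of odd length, so it cannot interchange the two blocks of $Z_p\wr Z_2$ and is a $p$-group. Thus, for every $p$, the group induced by $G_v$ on $D(v)$ is $Z_p$, and Hypothesis~\ref{hyp} holds. The subgroup $K$ is normal in $G$, is generated by $p$-elements and is not semiregular. So it is not abelian, by Theorem~\ref{thm:px}. Now apply Lemma~\ref{lem:regular} and Theorem~\ref{thm:ends}(a).

(b) We saw in Section~\ref{sec:flags} that $|G_v|=2p^s$. If no two vertices at distance at most $s+1$ form a base, then $s\leq6p^2+2$ by Lemmas~\ref{lem:flags} and~\ref{lem:return} and Proposition~\ref{prop:walks}(b).

(c) Suppose that $G$ has no base of size two. By parts (a) and (b), $G$ is arc-transitive, $s\leq6p^2+2$ and $|G_v|\leq c:=2p^{6p^2+2}$. If the local group were regular then, by connectivity, two adjacent vertices would form a base. So the local group is the whole of $Z_p\wr Z_2$.

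Let $N$ be as in Lemma~\ref{lem:bounded}. Then $N_v^{\Ga(v)}$ is a nontrivial normal subgroup of $Z_p\wr Z_2$. The base group $Z_p\times Z_p$ is self-centralising, so $N_v^{\Ga(v)}$ meets it nontrivially. By normality, this intersection is transitive on each of the two blocks. Therefore, in the digraph $D$ of flags, $N_\alpha$ is transitive on $D(\alpha)$ for every flag $\alpha$.

By Lemma~\ref{lem:return} there is a closed walk $(\alpha_0,\dots,\alpha_{2s})$ in $D$. Every out-neighbour of a flag in the orbit $\alpha_i^N$ lies in $\alpha_{i+1}^N$. So the union of these at most $2s$ orbits contains a component of $D$. By Lemma~\ref{lem:flags},
\[
|X|\leq2s|N|\leq(12p^2+4)\,c^{c^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:four}$]
Suppose that $\Ga$ is not a Praeger--Xu graph and that $G$ has no base of size two. Put $c=2^{27}$ and $n_0=52\,c^{c^2}$.

If the local group is intransitive, then it has two orbits of length $2$. In this case, and also if it is transitive and imprimitive, it lies in $Z_2\wr Z_2$. Then $G$ is arc-transitive by Theorem~\ref{thm:2p}(a), and $|X|\leq n_0$ by the proof of Theorem~\ref{thm:2p}(c).

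Otherwise the local group is $\Alt(4)$ or $\Sym(4)$. So $G$ is arc-transitive, and $|G_v|\leq2^43^6<c$ by Gardiner's theorem. Let $N$ be as in Lemma~\ref{lem:bounded}. As a nontrivial normal subgroup of a primitive group, $N_v^{\Ga(v)}$ is transitive. Since $\Ga$ is connected, $N$ has at most two orbits on $X$. Hence $|X|\leq2|N|\leq n_0$.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor:split}$]
Let $v^*$ be the unique neighbour of $v$ fixed by $G_v$. Then $G_{v^*}=G_v$, and so $v^{**}=v$. Define a digraph $D$ on the vertices of $\Ga$ by $D(v)=\Ga(v^*)\setminus\{v\}$. The group $G_v$ induces $Z_p$ on $D(v)$.

If $w\in\Ga(v^*)\setminus\{v\}$ then $v\rightarrow w$, and if $w\in\Ga(v)\setminus\{v^*\}$ then $w^*\rightarrow v$. Since $\Ga$ is connected, each component of $D$ therefore meets every pair $\{w,w^*\}$. So Hypothesis~\ref{hyp} holds, and $K$ is the normal subgroup generated by all vertex stabilisers. If $K$ is abelian, then it is elementary abelian, because it is generated by the $x_i$. If not, then the ends of an $s$-arc of $D$ form a base, by Theorem~\ref{thm:ends}(a).
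\end{proof}

\end{document}
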